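\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\W}{W_{\mathrm{af}}}
\newcommand{\Wg}{W_{\mathrm{af}}^{0}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the equivariant $K$-homology Pieri rules]{A short proof of the Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type $A$}
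\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brahma's formulas for the ideal-sheaf and structure-sheaf Pieri classes in the torus-equivariant $K$-homology of the affine Grassmannian of $SL_{n+1}$. We represent the relevant translations by words in which a single rule describes the position and the root of every letter. Sorting their subwords gives a generating function for each family of Pieri classes, whose coefficients in the affine $K$-nilHecke algebra are products of linear factors. The formulas follow on expanding these products in the Newton basis. The proof needs no Yang--Baxter operators and treats elements of proper and of full support together.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=SL_{n+1}$, let $T$ be its diagonal torus, and let $\Gr_G$ be its affine Grassmannian. Under the Pontryagin product, the equivariant $K$-homology $K_*^T(\Gr_G)$ is a commutative algebra over the representation ring $R(T)$. It has two Schubert bases, one formed by the structure sheaves of the Schubert varieties and one by the ideal sheaves of their boundaries. Following Peterson \cite{Pet}, one finds the rule for multiplying by a Schubert class by expanding that class in a nilHecke algebra.

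For the one-row classes, the Pieri rule in homology is due to Lam, Lapointe, Morse and Shimozono \cite{LLMS}, and its equivariant version to Lam and Shimozono \cite{LS}. Non-equivariant $K$-homology was treated by Lam, Schilling and Shimozono \cite{LSS} and by Takigiku \cite{Tak}. Ikeda, Shimozono and Yamaguchi \cite{ISY} realized $K_*^T(\Gr_G)$ by symmetric functions. Kato \cite{Kato} identified it, after localization, with the equivariant quantum $K$-theory of the flag variety, where Pieri rules of a different form were recently obtained in \cite{FGLX,NNS}.

Brahma \cite{Br} determined the nilHecke expansions of the Pieri classes of $K_*^T(\Gr_G)$ in both bases. The proof in \cite{Br}, the only one we know, expresses these classes through translations by means of the star action. It then expands the translations using Yang--Baxter operators and the factorization lemmas of \cite{LS}, with separate arguments for elements of proper and of full support. In this paper we prove the same formulas by one pass through the subwords of a suitably chosen word. Apart from standard facts on Coxeter groups, we use only the description \eqref{eq:input} of the Schubert bases.

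\subsection{The level-zero affine \texorpdfstring{$K$}{K}-nilHecke algebra}
Let $I=\{0,1,\dots,n\}$, with indices read modulo $n+1$. Write $\eps_1,\dots,\eps_{n+1}=\eps_0$ for the coordinate characters of $T$, and $\alpha_i=\eps_i-\eps_{i+1}$ for $i\in I$. The affine Weyl group $\W=\langle s_i: i\in I\rangle$ acts on $R(T)$, with $s_i$ exchanging $\eps_i$ and $\eps_{i+1}$. We put
\[
 x_i=e^{-\alpha_i},\qquad y_i=e^{\eps_0-\eps_i},\qquad Y_r=y_1\cdots y_r .
\]
Thus $y_0=Y_0=1$ and $y_i=x_i\cdots x_n$ for $1\le i\le n$.

In the twisted group algebra of $\W$ over the fraction field of $R(T)$, where $vf=v(f)v$, let
\[
 T_i=(1-e^{\alpha_i})^{-1}(s_i-1),\qquad D_i=T_i+1 .
\]
Both families satisfy the braid relations, and $T_i^2=-T_i$, $D_i^2=D_i$. The products $T_w$ and $D_w$ along reduced words are two left $R(T)$-bases of the \emph{affine $K$-nilHecke algebra} $\mathbb K$. We write $[T_w]b$ for the coefficient of $T_w$ in $b$. Let $\mathbb L$ be the centralizer of $R(T)$ in $\mathbb K$. Let $\Wg$ be the set of \emph{Grassmannian} elements, those with no right descent among $s_1,\dots,s_n$.

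By \cite[Theorems 5.3 and 5.4]{LSS} and \cite[Theorem 1]{LLMSC}, there is an $R(T)$-algebra isomorphism $K_*^T(\Gr_G)\cong\mathbb L$ under which the ideal-sheaf basis $\{k_v\}_{v\in\Wg}$ and the structure-sheaf basis $\{\ell_v\}_{v\in\Wg}$ satisfy
\begin{equation}\label{eq:input}
 k_v\in T_v+\sum_{x\notin\Wg}R(T)\,T_x,\qquad
 \ell_v=\sum_{u\in\Wg,\ u\le v}k_u .
\end{equation}
It follows that
\begin{equation}\label{eq:read}
 b=\sum_{v\in\Wg}([T_v]b)\,k_v\qquad\text{for all } b\in\mathbb L .
\end{equation}

\subsection{Pieri classes and support data}
For $0\le r\le n$ let $\rho_r=s_{r-1}\cdots s_1s_0$, with $\rho_0=\id$. The \emph{Pieri classes} and their coefficients are
\[
 k_r=k_{\rho_r}=\sum_{w\in\W}C_{r,w}T_w,\qquad
 \ell_r=\ell_{\rho_r}=\sum_{w\in\W}E_{r,w}D_w .
\]

A \emph{support datum} is a triple $(S,L,R)$ of subsets of $I$ with $L\cup R=\{i: i-1,i\in S\}$. It is \emph{admissible} if $0\notin L$ and $[1,n]\not\subseteq R$. Let $c$ be the number of $i\notin S$ with $i-1\in S$, so that $|S|=c+|L\cup R|$. This is the number of components of $S$ if $S\ne I$, and it is $0$ if $S=I$.

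Call a word in the alphabet $S$ \emph{standard} for $(S,L,R)$ if each letter $i-1\in S$ occurs in it as follows.
\begin{itemize}
\item If $i\notin S$, it occurs exactly once.
\item If $i\in S$, it occurs once before all the letters $i$ when $i\in L$, once after all of them when $i\in R$, and nowhere else.
\end{itemize}
We shall see that the standard words of an admissible datum are reduced words for one element $w(S,L,R)$, and that this element determines the datum. Let $\cZ$ be the set of these elements. The empty datum gives the identity, and the others give the admissible elements of \cite{Br}; see Remark~\ref{rem:same}.

For an admissible datum put
\[
 a=n-c-|R|,\qquad h=c-1+\mathbf 1_{0\in R}.
\]
Then $a\ge0$, since $c+|R|\le|S|\le n$ if $S\neq I$, while $c=0$ and $R\ne I$ if $S=I$. Also $h\ge0$ if $S\ne\varnothing$, since $S=I$ forces $0\in R$. Given a nonempty admissible datum and $1\le r\le n$, write
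\[
 A=R\cap[1,r],\qquad [1,r]\setminus A=\{j_1<\dots<j_k\}.
\]
Let $(b_1,\dots,b_d)$ consist of $h$ zeros followed by the elements of $R\cap[r+1,n]$ in increasing order. For a set $M$ of positive integers let $M_p=1+|M\cap[1,p-1]|$.

\begin{mainthm}[Brahma]\label{thm:A}
Let $1\le r\le n$. If $w\notin\cZ$, and in particular if $\ell(w)>2n$, then $C_{r,w}=E_{r,w}=0$. If $w=w(S,L,R)\ne\id$, then
\begin{align*}
(-1)^{\ell(w)-r}C_{r,w}
&=\frac{Y_{r-1}\prod_{i\in L}(y_i-1)}{\prod_{i\in A}y_i}
 \sum_{\substack{M\subseteq[1,d]\\|M|=k-1}}\
 \prod_{p\in M}\frac1{y_{b_p}}
 \prod_{\substack{1\le p\le d\\p\notin M}}\Bigl(\frac{y_{j_{M_p}}}{y_{b_p}}-1\Bigr),\\
(-1)^{\ell(w)-r}E_{r,w}
&=\frac{Y_r\prod_{i\in L}(y_i-1)}{\prod_{i\in L}y_i}
 \sum_{\substack{M\subseteq[1,a+d]\\|M|=k-1}}\
 \prod_{\substack{1\le p\le a\\p\notin M}}y_{j_{M_p}}
 \prod_{\substack{1\le p\le d\\a+p\notin M}}\bigl(y_{j_{M_{a+p}}}-y_{b_p}\bigr).
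\end{align*}
When $k=0$ the sums are empty and both coefficients vanish. Finally,
\[
 C_{r,\id}=0,\qquad (-1)^rE_{r,\id}=Y_r\sum_{s=0}^{n-r}\mathsf h_s(y_1,\dots,y_r),
\]
where $\mathsf h_s$ denotes a complete homogeneous symmetric polynomial.
\end{mainthm}

We also derive the three consequences stated with this theorem in \cite{Br}. Let $\cP=\mathbb Z_{\ge0}[x_1-1,\dots,x_n-1]$, and write $k_rk_v=\sum_{u\in\Wg}d_{r,v}^{\,u}k_u$ for $v\in\Wg$. Let $\phi_0$ specialize every $e^\lambda$ to $1$ in the coefficients of an element of $\mathbb K$. For $S\subsetneq I$, the \emph{cyclically decreasing} element $d_S$ is the product of the $s_i$, $i\in S$, in an order that puts $s_i$ before $s_{i-1}$ whenever both occur.

\begin{maincor}\label{cor:B}
For $1\le r\le n$ and $w\in\W$, the elements $(-1)^{\ell(w)-r}C_{r,w}$ and $(-1)^{\ell(w)-r}E_{r,w}$ lie in $\cP$.
\end{maincor}

\begin{mainthm}\label{thm:C}
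For $1\le r\le n$ and $u,v\in\Wg$, we have $(-1)^{\ell(u)-\ell(v)-r}d_{r,v}^{\,u}\in\cP$.
\end{mainthm}

\begin{mainthm}\label{thm:D}
For $1\le r\le n$,
\[
 \phi_0(k_r)=\sum_{|S|=r}T_{d_S},\qquad
 \phi_0(\ell_r)=\sum_{|S|\le r}(-1)^{r-|S|}\binom{n-|S|}{r-|S|}D_{d_S}.
\]
\end{mainthm}

The first formula of Theorem~\ref{thm:D} goes back to \cite{LSS}.

The plan of expanding translations and then interpolating is that of \cite{LS} and \cite{Br}. The support data, the product $P_w$ below (up to a factor $1-t$) and the exchange of $T_i$ with $-D_i$ are taken from \cite{Br}. The simplification has two sources. First, a translation is a product of two reflections with disjoint supports. In \cite{LS,Br} one of them is written as a word that falls and then rises, and the other as a word that rises and then falls. We give both the second shape. Every letter then obeys the same rule, and the words for an element that come from different translations differ only by commutations. Second, we prove the generating functions of Theorem~\ref{thm:gf}, which reduce both families of coefficients, including those of the identity, to one operation on polynomials.

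\subsection{Organization}
In \S\ref{sec:words} we construct the elements $w(S,L,R)$ and expand the translations. In \S\ref{sec:gf} we obtain the generating functions and complete the proof of Theorem~\ref{thm:A}. Its consequences are derived in \S\ref{sec:pos}, and \S\ref{sec:ex} contains two examples.

\section{Support data and the expansion of translation elements}\label{sec:words}

In this section we sort the subwords of one word by their support data. This gives both the elements of $\cZ$ and their coefficients in a translation.

\subsection{The support datum of a word}
For a word $Q=(i_1,\dots,i_m)$ in the alphabet $I$, let $T_Q=T_{i_1}\cdots T_{i_m}$ and $D_Q=D_{i_1}\cdots D_{i_m}$. The \emph{Demazure product} of $Q$ is the element $w$ with $D_Q=D_w$; then $T_Q=(-1)^{m-\ell(w)}T_w$. Reading $Q$ from the left and deleting each letter that fails to increase the length, we find a reduced word for $w$ as a subword of $Q$. By the word property \cite[Theorem 3.3.1]{BB}, $Q$ is connected to every reduced word for $w$ by commutations, braid moves and moves $(i,i)\leftrightarrow(i)$.

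The \emph{datum of $Q$} is the triple $(S,L,R)$ in which $S$ is the set of letters of $Q$, and $L$ (respectively $R$) is the set of $i$ such that some letter $i-1$ stands before (respectively after) some letter $i$. For reduced words, the following observation is used in \cite[\S5]{LS}.

\begin{lemma}\label{lem:datum}
The datum of a word depends only on its Demazure product.
\end{lemma}

\begin{proof}
Each move replaces a block of consecutive letters by a block with the same set of letters. It can therefore affect whether $i\in L$ or $i\in R$ only if this set is $\{i-1,i\}$. In that case it is a braid move, and both blocks contain $i-1$ and $i$ in both orders.
\end{proof}

\subsection{A word for each translation}
For $1\le j\le n$ consider the word with $2n$ letters
\[
 Q_j=(0,1,\dots,j-2,\;j-1,\;j-2,\dots,1,0)\,(j,j+1,\dots,n-1,\;n,\;n-1,\dots,j+1,j),
\]
and let $\tau_j\in\W$ be its product. Each bracket acts on $R(T)$ by exchanging $\eps_0$ and $\eps_j$. Hence $\tau_j$ acts trivially, that is, it is a translation, and $\tau_j\in\mathbb L$. We set $\tau_0=\id$.

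Every letter other than $j-1$ and $n$ occurs twice in $Q_j$. We call its occurrences its \emph{left copy} and its \emph{right copy}. We count the single letter $j-1$ as a left copy and the single letter $n$ as a right copy. Writing $Q_j=(i_1,\dots,i_{2n})$, we give position $p$ the \emph{root} $\beta_p=s_{i_1}\cdots s_{i_{p-1}}(\alpha_{i_p})$ and the \emph{character} $z_p=e^{\beta_p}$.

\begin{lemma}\label{lem:rule}
For every $i\in I$, the following hold in $Q_j$ for those copies that exist.
\begin{enumerate}
\item The left copy of $i-1$ precedes every letter $i$, and the right copy follows every letter $i$.
\item The left copy of $i-1$ has character $y_i$, and the right copy has character $y_j/y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for $i\ne 0,j$ because each bracket is nested. It holds for $i=0,j$ because $0$ and $j-1$ lie in the first bracket, while $n$ and $j$ lie in the second.

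In a bracket $(p,\dots,q-1,\dots,p)$ taken alone, the first occurrence of $i-1$ has root $\eps_p-\eps_i$, and the second, if any, has root $\eps_i-\eps_q$. Take $(p,q)=(0,j)$ and $(p,q)=(j,n+1)$. In the latter case the first bracket then exchanges $\eps_j$ and $\eps_0$. In both cases a left copy receives the root $\eps_0-\eps_i$ and a right copy the root $\eps_i-\eps_j$. This includes the letter $n$, whose root is $\eps_0-\eps_j$.
\end{proof}

For the two missing copies, the formulas in (2) give $y_0=1$ and $y_j/y_j=1$. So the characters of the copies of any one letter have product $y_j$.

\begin{proposition}\label{prop:sub}
Let $(S,L,R)$ be a support datum.
\begin{enumerate}
\item The word $Q_j$ has a subword with this datum if and only if $0\notin L$ and $j\notin R$. All such subwords are obtained by deleting the letters outside $S$ and treating each letter $i-1\in S$ as follows. If $i\in S$, keep the left copy exactly when $i\in L$ and the right copy exactly when $i\in R$. If $i\notin S$, keep any nonempty set of copies; we call these $c$ letters \emph{free}.
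\item If the datum is admissible, it has standard words, and they are all reduced words for one element $w(S,L,R)$, of length $c+|L|+|R|\le 2n$. Every subword in \textup{(1)} has Demazure product $w(S,L,R)$. Distinct admissible data give distinct elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:rule}(1), since the missing copies are the left copy of $n$ and the right copy of $j-1$.

For (2), take any $j\in[1,n]\setminus R$. Keeping just one copy of each free letter gives a standard word, with $c+|L|+|R|$ letters. By definition, any two standard words have the same restriction to each pair of letters $\{i-1,i\}$. They therefore differ by commutations: commute the first letter of one word to the front of the other, and use induction. (This is the familiar projection lemma for partially commutative words.) Let $w$ be their common Demazure product.

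Suppose a subword in (1) keeps both copies of a free letter $i-1$. No letter $i$ lies between them, as $i\notin S$, and no letter $i-2$ does, by Lemma~\ref{lem:rule}(1). The two copies can thus be brought together and merged. So every subword in (1) has Demazure product $w$.

A standard subword of $Q_j$ contains a reduced word for $w$. This reduced word has datum $(S,L,R)$ by Lemma~\ref{lem:datum}, and so has at least $c+|L|+|R|$ letters by (1). Hence standard words are reduced. Finally, Lemma~\ref{lem:datum} recovers the datum from $w$.
\end{proof}

\begin{remark}\label{rem:same}
The word $Q_j$ is itself standard, hence reduced. By the subword criterion, $\cZ$ is the union of the Bruhat intervals $[\id,\tau_j]$.

Let us check that our indexing of $\cZ$ is that of \cite[\S4]{Br}. For $S\neq I$, admissibility reduces to $0\notin L$, and the word used there is standard: on each component of $S$ it rises to the last node and then falls. For $S=I$, admissibility means that $0\in R\setminus L$ and that some $j\in L\setminus R$ exists. The word used there has $|L|+|R|$ letters, has datum $(I,L,R)$, and is a subword of
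\[
 (j-1,\dots,1,0,1,\dots,j-1)\,(j,\dots,n,\dots,j).
\]
This is another reduced word for $\tau_j$, because its first bracket gives the same reflection as that of $Q_j$. The Demazure product of the subword therefore lies in $\cZ$, and it equals $w(I,L,R)$ by Lemma~\ref{lem:datum}. As $\ell(w(I,L,R))=|L|+|R|$, the subword is a reduced word for it.
\end{remark}

\subsection{Product formulas}
To $w=w(S,L,R)\in\cZ$ we attach two polynomials in $R(T)[t]$, both of degree at most $n$:
\[
 P_w(t)=(1-t)^c\prod_{i\in L}(1-y_i)\prod_{i\in R}(1-t/y_i),\qquad
 P_w^*(t)=t^a\,\frac{\prod_{i\in R}y_i}{\prod_{i\in L}y_i}\,P_w(t).
\]

\begin{proposition}\label{prop:tau}
For $0\le j\le n$,
\[
 \tau_j=\sum_{w\in\cZ}P_w(y_j)\,T_w=y_j\sum_{w\in\cZ}P_w^*(y_j)\,D_w .
\]
\end{proposition}

\begin{proof}
For $w\ne\id$ we have $h\ge0$, so $P_w(1)=0$. This settles the case $j=0$.

Let $j\ge1$. For $v\in\W$ and $z=e^{v(\alpha_i)}$, the definitions of $T_i$ and $D_i$ give
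\[
 vs_i=v+(1-z)\,vT_i=z\bigl(v+(1-z^{-1})\,v(-D_i)\bigr).
\]
Apply this to the letters of $Q_j$ one at a time. Since $\prod_pz_p=y_j^{n+1}$, we obtain
\begin{equation}\label{eq:subword}
 \tau_j=\sum_{Q}\ \prod_{p\in Q}(1-z_p)\;T_Q
 =y_j^{n+1}\sum_{Q}\ \prod_{p\in Q}(1-z_p^{-1})\;(-1)^{|Q|}D_Q ,
\end{equation}
where $Q$ runs over the subwords of $Q_j$, regarded as sets of positions. These are the $K$-theoretic forms of the subword formula of \cite{AJS,Bil}; see \cite[Proposition 2.10]{LSS} and \cite[Proposition 1]{LLMSC}.

Group the first sum by the datum of $Q$, using Proposition~\ref{prop:sub}. The data that occur are the admissible ones with $j\notin R$, and each contributes a multiple of $T_{w}$, where $w=w(S,L,R)$. The letters that are not free contribute $\prod_{i\in L}(1-y_i)\prod_{i\in R}(1-y_j/y_i)$. For a free letter $i-1$ we keep the left copy, the right copy, or both, and keeping both changes the sign of $T_Q$. Its contribution is
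\[
 (1-y_i)+(1-y_j/y_i)-(1-y_i)(1-y_j/y_i)=1-y_j .
\]
This is also correct when the letter has only one copy. The coefficient of $T_w$ is therefore $P_w(y_j)$. If $j\in R$, the datum does not occur and $P_w(y_j)=0$. This proves the first equality.

The elements $-D_i$ satisfy the same relations as the $T_i$, so the same computation applies to the second sum in \eqref{eq:subword}, with all characters inverted and with $(-1)^{\ell(w)}D_w$ in place of $T_w$. Each of the $\ell(w)$ factors $1-z$ of $P_w(y_j)$ is thus replaced by $-(1-z^{-1})=z^{-1}(1-z)$. The coefficient of $D_w$ is
\[
 y_j^{\,n+1-c}\prod_{i\in L}y_i^{-1}\prod_{i\in R}(y_i/y_j)\cdot P_w(y_j)=y_jP_w^*(y_j).\qedhere
\]
\end{proof}

\section{Generating functions and explicit formulas for the Pieri classes}\label{sec:gf}

In this section we prove Theorem~\ref{thm:A}. We work with the Newton basis
\[
 N_r(t)=\prod_{i=0}^{r-1}(1-t/y_i)\qquad(0\le r\le n+1).
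\]

\begin{theorem}\label{thm:gf}
In $\mathbb K[t]$ we have
\[
 \sum_{r=0}^nN_r(t)\,k_r=\sum_{w\in\cZ}P_w(t)\,T_w,\qquad
 \sum_{r=0}^nN_r(t)\,y_r^{-1}\ell_r=\sum_{w\in\cZ}P_w^*(t)\,D_w .
\]
\end{theorem}

\begin{proof}
A nonempty reduced word for a Grassmannian element ends in $0$. So a Grassmannian element of $\cZ$ uses only the first bracket of some $Q_j$, and it lies in the symmetric group $\langle s_0,\dots,s_{n-1}\rangle$. The Grassmannian elements of this group are its minimal coset representatives modulo $\langle s_1,\dots,s_{n-1}\rangle$, namely $\rho_0,\dots,\rho_n$. In particular, \eqref{eq:input} gives $\ell_r=k_0+\dots+k_r$.

We have $\rho_r=w([0,r-1],\varnothing,[1,r-1])$, so $P_{\rho_r}=N_r$. For $0\le j\le n$, equation \eqref{eq:read} and Proposition~\ref{prop:tau} now give the first equality in
\[
 \tau_j=\sum_{r=0}^nN_r(y_j)\,k_r=y_j\sum_{r=0}^nN_r(y_j)\,y_r^{-1}\ell_r .
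\]
The second follows by summation by parts, since $N_r-N_{r+1}=tN_r/y_r$ and $N_{n+1}(y_j)=0$. By Proposition~\ref{prop:tau}, both asserted identities therefore hold at the $n+1$ distinct points $t=y_0,\dots,y_n$. All sides have degree at most $n$, and $\mathbb K$ is free over the domain $R(T)$, so the identities hold for all $t$.
\end{proof}

Fix $1\le r\le n$. For $f\in R(T)[t]$, let $\partial_rf$ be the coefficient of $t^r$ in the remainder of $f$ modulo $\prod_{i=0}^r(t-y_i)$. Then $\partial_rN_m=0$ for $m\ne r$, and $\partial_rN_r=(-1)^r/Y_{r-1}$. Theorem~\ref{thm:gf} shows that $C_{r,w}=E_{r,w}=0$ for $w\notin\cZ$, and that
\begin{equation}\label{eq:dd}
 C_{r,w}=(-1)^rY_{r-1}\,\partial_rP_w,\qquad E_{r,w}=(-1)^rY_r\,\partial_rP_w^*\qquad(w\in\cZ).
\end{equation}
The operator $\partial_r$ is a divided difference, and the next lemma is a case of its Leibniz rule \cite{deBoor}; compare \cite[Lemma 5.1]{Br}.

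\begin{lemma}\label{lem:leibniz}
Let $A\subseteq[1,r]$ have complement $\{j_1<\dots<j_k\}$, and put $g=(t-1)\prod_{i\in A}(t-y_i)$. For polynomials $f_p=u_pt+v_p$, $1\le p\le m$, we have
\[
 \partial_r(g\,f_1\cdots f_m)=\sum_{\substack{M\subseteq[1,m]\\|M|=k-1}}\ \prod_{p\in M}u_p\prod_{p\in[1,m]\setminus M}f_p(y_{j_{M_p}}).
\]
\end{lemma}

\begin{proof}
For $1\le q\le k+1$ put $g_q=g\,(t-y_{j_1})\cdots(t-y_{j_{q-1}})$. Then $g_{k+1}=\prod_{i=0}^r(t-y_i)$, so both sides vanish if $k=0$. Otherwise $g_k$ is monic of degree $r$, the earlier $g_q$ have smaller degree, and
\[
 f_p\,g_q=f_p(y_{j_q})\,g_q+u_p\,g_{q+1}\qquad(1\le q\le k).
\]
Multiply $g_1=g$ by $f_1,\dots,f_m$ in turn using this rule, and discard multiples of $g_{k+1}$. If $M$ records the steps at which the index $q$ rises, then the index just before step $p$ is $M_p$. The coefficient of $g_k$ at the end is the stated sum.
\end{proof}

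\begin{proof}[Proof of Theorem~\ref{thm:A}]
Elements outside $\cZ$ were dealt with above, and those of $\cZ$ have length at most $2n$. Let $w=w(S,L,R)\neq\id$, and take $A=R\cap[1,r]$ in Lemma~\ref{lem:leibniz}. Changing the sign of each of the $\ell(w)$ factors of $P_w$ gives
\begin{align*}
 (-1)^{\ell(w)}P_w&=\frac{\prod_{i\in L}(y_i-1)}{\prod_{i\in A}y_i}\;g\,\prod_{p=1}^d\Bigl(\frac t{y_{b_p}}-1\Bigr),\\
 (-1)^{\ell(w)}P_w^*&=\frac{\prod_{i\in L}(y_i-1)}{\prod_{i\in L}y_i}\;g\;t^a\prod_{p=1}^d(t-y_{b_p}).
\end{align*}
Apply the lemma to the linear factors after $g$, in the order shown, counting $t^a$ as $a$ factors. By \eqref{eq:dd}, this yields the two formulas.

For the identity, $P_\id=1$, so $C_{r,\id}=0$. Also $P^*_\id=t^n=1+\sum_{m=0}^{n-1}(t-1)t^m$. With $A=\varnothing$ and every $f_p=t$, the lemma gives $\partial_r\bigl((t-1)t^m\bigr)=\mathsf h_{m-r+1}(y_1,\dots,y_r)$, which is zero for $m<r-1$. Summing over $m$ gives the formula for $E_{r,\id}$.
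\end{proof}

\section{Positivity and the non-equivariant specialization}\label{sec:pos}

In this section we derive the consequences of Theorem~\ref{thm:A}. The first two deductions are essentially those of \cite{Br} and are included for completeness. The third is read off from Theorem~\ref{thm:gf}.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The semiring $\cP$ contains $\mu$ and $\mu-1$ for every monomial $\mu$ in $x_1,\dots,x_n$. This settles the case $w=\id$. It also shows that $\cP$ contains each $y_i-1$, and each $y_j/y_{b_p}-1$ with $1\le j\le r$, because $b_p=0$ or $b_p>r$. Write $y_j-y_{b_p}=y_{b_p}(y_j/y_{b_p}-1)$. Each summand in Theorem~\ref{thm:A}, with its prefactor, is then a product of such elements and a Laurent monomial. It suffices to show that the exponent $\nu_s$ of $x_s$ in this monomial is nonnegative. Recall that $x_s$ occurs in $y_i$ exactly when $1\le i\le s$.

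For $C_{r,w}$, the monomial is $Y_{r-1}$ divided by $|A|+k-1=r-1$ factors $y_i$ whose nonzero indices are distinct. These contain $x_s$ at most $\min(s,r-1)$ times, and this is the exponent of $x_s$ in $Y_{r-1}$.

For $E_{r,w}$, the monomial is $Y_r/\prod_{i\in L}y_i$ times all but $k-1$ members of a list made of $a$ factors $y_j$ with $1\le j\le r$ and the factors $y_{b_1},\dots,y_{b_d}$. If $s\le r$, then $\nu_s\ge s-|L\cap[1,s]|\ge0$. If $s>r$, then
\begin{align*}
 \nu_s&\ge r-|L\cap[1,s]|+a+|R\cap[r+1,s]|-(k-1)\\
 &=a+1+|R\cap[1,s]|-|L\cap[1,s]|\ \ge\ a+1-|L\setminus R|\ =\ n+1-|S|\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $x\notin\Wg$, then $T_wT_x=\pm T_{x'}$, where $x'$ retains the right descents of $x$ and so is not Grassmannian. Since $k_r$ commutes with $R(T)$, equations \eqref{eq:read} and \eqref{eq:input} give $d_{r,v}^{\,u}=[T_u](k_rk_v)=[T_u](k_rT_v)$. Hence
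\[
 (-1)^{\ell(u)-\ell(v)-r}d_{r,v}^{\,u}=\sum_{w\,:\,D_wD_v=D_u}(-1)^{\ell(w)-r}C_{r,w},
\]
which lies in $\cP$ by Corollary~\ref{cor:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Set every $y_i$ equal to $1$ in Theorem~\ref{thm:gf}. Only the data with $L=\varnothing$ survive. There is one such admissible datum for each $S\subsetneq I$; its element is $d_S$, and $c+|R|=|S|$. Thus
\[
 \sum_{r=0}^n(1-t)^r\phi_0(k_r)=\sum_{S\subsetneq I}(1-t)^{|S|}T_{d_S},\qquad
 \sum_{r=0}^n(1-t)^r\phi_0(\ell_r)=\sum_{S\subsetneq I}t^{n-|S|}(1-t)^{|S|}D_{d_S}.
\]
Write $t=1-(1-t)$ and compare the coefficients of $(1-t)^r$.
\end{proof}

\section{Worked examples}\label{sec:ex}

\begin{example}[Type $\mathrm A_2$]
The words are $Q_1=(0)(1,2,1)$ and $Q_2=(0,1,0)(2)$, with characters $(y_1,y_2,y_1,y_1/y_2)$ and $(y_1,y_2,y_2/y_1,y_2)$. The element $w=s_0s_2$ has datum $(\{0,2\},\varnothing,\{0\})$, and its only free letter is $0$. One subword of $Q_1$ has this datum, and it contributes $(1-y_1)^2$. Three subwords of $Q_2$ have it, and together they contribute $(1-y_2)^2$. Here
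\[
 P_w=P_w^*=(1-t)^2=(1-y_1)N_1+y_1N_2 ,
\]
so $C_{1,w}=1-y_1$, $C_{2,w}=y_1$, $E_{1,w}=y_1(1-y_1)$ and $E_{2,w}=y_1y_2$.
\end{example}

\begin{example}[Type $\mathrm A_3$]
Take $S=I$, $L=\{1,3\}$ and $R=\{0,2\}$. This datum occurs in $Q_1$ as $(0,2,3,1)$ and in $Q_3$ as $(0,2,1,3)$. The two standard words differ by a commutation. For their product $w$,
\[
 P_w=(1-y_1)(1-y_3)(1-t)(1-t/y_2)
 =(1-y_1)(1-y_3)\Bigl(\bigl(1-\tfrac{y_1}{y_2}\bigr)N_1+\tfrac{y_1}{y_2}N_2\Bigr).
\]
The coefficients of $N_1$ and $N_2$ are $C_{1,w}$ and $C_{2,w}$, and $C_{3,w}=0$.
\end{example}

\end{document}
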